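\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for projections of GMC measures]{Sharp thresholds for projections and parameterized families of Gaussian multiplicative chaos measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

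\begin{abstract}
Falconer and Jin showed that, for small $\gamma$, the total masses of the Gaussian multiplicative chaos measures of a H\"older family of planar measures depend H\"older continuously on the parameter. We find the sharp range of $\gamma$ in their theorem. For measures with Frostman exponent $\alpha$ it contains all $\gamma<2-\sqrt{4-2\alpha}$, however many parameters the family has. We then describe the orthogonal projections of the $\gamma$-Liouville quantum gravity measure on a bounded simply connected domain, for every $\gamma\in(0,2)$ and in all directions simultaneously. Almost surely, every projection is absolutely continuous if $\gamma<\sqrt2$, and every projection is singular with exact dimension $2-\gamma^2/2$ if $\gamma\ge\sqrt2$. The densities are H\"older continuous if and only if $\gamma<2-\sqrt2$. We also determine their critical integrability exponent and, on rotund domains, their critical H\"older exponent.
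\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Projection theorems in the tradition of Marstrand \cite{Mar} describe the image of a planar measure in almost every direction, but say nothing about any particular direction. For sufficiently random measures one expects no exceptional directions at all. Results of this kind were obtained by Peres and Rams \cite{PR} for fractal percolation, and by Shmerkin and Suomala \cite{SS} for spatially independent martingales. Both works use a deterministic bound on the growth of the approximating densities. For Mandelbrot cascades, the projections onto the coordinate axes were analysed by Barral and Feng \cite{BF}.

No such deterministic bound holds for Gaussian multiplicative chaos (GMC) \cite{Kah}, or for its best known instance, the $\gamma$-Liouville quantum gravity (LQG) measure $\tmu$ of Duplantier and Sheffield \cite{DS}. Falconer and Jin \cite{FJ} nevertheless proved that the GMC masses of a H\"older family of measures vary H\"older continuously, under a smallness condition on $\gamma$ that becomes more severe as the number of parameters grows. They deduced that, on a rotund convex domain, all projections of $\tmu$ have H\"older densities if $\gamma<0.2847\ldots$. They expected this to remain true for $\gamma<2-\sqrt2=0.5857\ldots$, suggested that absolute continuity might persist for $\gamma<\sqrt2$, and asked for good estimates of the H\"older exponent.

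Subsequent progress has concerned Fourier decay. After the work of Garban and Vargas \cite{GV}, Fourier dimensions of GMC measures were computed by Lin, Qiu and Tan \cite{LQT}, by Chen, Lin and Qiu \cite{CLQ}, and by Orsoni and Verreault \cite{OV}. By \cite[Corollary 1.3]{OV}, a smooth localization of $\tmu$ has Fourier dimension $2-\gamma^2$ if $\gamma\le1$, and $(2-\gamma)^2$ if $\gamma\ge1$. When $\gamma<1$, Plancherel's theorem and the Sobolev embedding then show that all projections of the localized measure have densities in $L^p$ for $p<2/\gamma^2$. Absolute continuity for $\gamma<1$ should therefore be regarded as known. However, the Fourier dimension is always less than $2$, and is at most $1$ when $\gamma\ge1$. So it does not yield bounded densities for any $\gamma$, nor absolute continuity for any $\gamma\ge1$.

In this paper we answer the three questions of Falconer and Jin. Theorem \ref{proj} shows that $2-\sqrt2$ and $\sqrt2$ are the exact thresholds for H\"older continuity and absolute continuity, and it identifies the critical H\"older and integrability exponents, in every direction at once. Theorem \ref{main} replaces the smallness condition in the main theorem of \cite{FJ} by a strictly weaker one, which Proposition \ref{sharp} shows to be sharp.

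The proofs rest on a pathwise square function estimate, Proposition \ref{square}. As in \cite{FJ}, we use the Markov property of the free field to split an increment of the approximating masses into boundedly many sums of conditionally independent terms; related decompositions appear in \cite{LQT,CLQ,OV}. The increment has large high moments, because of thick points, and this limits a direct union bound over the parameters. We first divide it by its random square function. The quotient has bounded moments of every order, so the union bound costs almost nothing. The thick points are then paid for only once, through the square function. The use of fine nets, together with a recursion for the supremum of the masses, follows \cite{PR,SS}.

\subsection{Gaussian free fields}

Throughout, $D\subset B(0,R_0)$ is a simply connected planar domain and $0<\gamma<2$. Let $G_D(x,y)=-\log|x-y|+O(1)$ be the Dirichlet Green function, set equal to $0$ off $D\times D$. The Gaussian free field (GFF) $\Gamma$ on $D$ is the centred Gaussian process, indexed by signed measures of finite logarithmic energy, with $\Var\Gamma(\sigma)=\iint G_D\,d\sigma\,d\sigma$. We use the following standard facts; see \cite{BP}.

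\begin{itemize}
\item[(G1)] $\Var\Gamma(\sigma)$ increases with $D$. Comparison with large discs gives $\Var\Gamma(\sigma)\le-\iint\log|x-y|\,d\sigma\,d\sigma$ if $\sigma$ has compact support and total mass $0$.
\item[(G2)] If $U_1,\dots,U_m$ are discs with disjoint closures in $D$, then $\Gamma=\Gamma^{U_1}+\dots+\Gamma^{U_m}+\Gamma^0$ with independent summands. Here $\Gamma^{U_i}$ is a GFF on $U_i$, and $\Gamma^0$ is given on $U_i$ by a harmonic function whose value at the centre is the average of $\Gamma$ over $\partial U_i$.
\item[(G3)] If $f_1,\dots,f_m\in C_c^\infty(D)$ are orthonormal for $\frac1{2\pi}\int\nabla f\cdot\nabla g$, then $\Gamma=\Gamma'+\sum_i\xi_if_i$, where the $\xi_i$ are independent standard normal variables, independent of $\Gamma'$.
\end{itemize}

\subsection{Circle averages and GMC measures}

For $x\in\R^2$ and $n\ge1$, let $\Gamma_n(x)$ be the average of $\Gamma$ over the circle $\partial B(x,2^{-n})$. We take a version that is continuous in $x$, and put
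\[
F_n(x)=2^{-n\gamma^2/2}\e^{\gamma\Gamma_n(x)}.
\]
As in \cite{Be}, the field is extended by zero outside $D$. (In \cite{FJ} the part of the circle inside $D$ is renormalized instead, which alters $F_n$ only within $2^{-n}$ of $\partial D$.) If $B(x,2^{-n})\subset D$ then
\begin{equation}\label{var}
\Var\Gamma_n(x)=n\log2+\log R(x,D),
\end{equation}
where $R(x,D)\le4\dist(x,\partial D)$ is the conformal radius. For fixed $x\in D$ and large $n$, the increments $\Gamma_{n+1}(x)-\Gamma_n(x)$ are independent, with variance $\log2$.

The GMC measure $\tnu$ of a finite measure $\nu$ is the weak limit of $F_n\nu$. Lebesgue measure on $D$ gives the $\gamma$-LQG measure $\tmu$. We quote three results.

\begin{itemize}
\item[(F1)] \cite[Theorem 1.1]{Be} If $\nu\ne0$ has compact support in $D$, satisfies $\nu(B(x,r))\le Cr^s$, and $\gamma<\sqrt{2s}$, then $\int F_n\,d\nu$ converges in $L^1(\mathbb P)$. In particular, the limit is positive with positive probability.
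\item[(F2)] \cite[Lemma 4.5]{DS} If $D=B(0,1)$, then $\tmu(B(0,\frac12))$ has finite negative moments of all orders.
\item[(F3)] \cite[Section 3]{DS}, \cite[Chapter 2]{BP} Under the probability measure proportional to $\tmu(dx)\mathbb P(d\Gamma)$, the conditional law of $\Gamma$ given $x$ is that of a GFF plus $\gamma G_D(x,\cdot)$.
\end{itemize}

\section{Main results}

\subsection{Regularity of projections}

For $\theta\in S^1$ let $\pi_\theta(x)=x\cdot\theta$. Define
\[
\beta_*=\min\Big\{\frac{1-\gamma^2}2,\ 1-2\gamma+\frac{\gamma^2}2\Big\},\qquad
p_*=\begin{cases}\infty,&\gamma\le2-\sqrt2,\\ 2/(4\gamma-\gamma^2-2),&2-\sqrt2<\gamma\le1,\\ 2/\gamma^2,&1\le\gamma<\sqrt2.\end{cases}
\]
Then $\beta_*>0$ exactly when $\gamma<2-\sqrt2$. In that range, the minimum passes from the first term to the second at $\gamma=1-1/\sqrt2$. Following \cite{FJ}, we call $D$ \emph{rotund} if it is convex and has a $C^2$ boundary of strictly positive curvature.

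\begin{theorem}\label{proj}
Almost surely, the following hold for all $\theta\in S^1$ and all non-empty open intervals $I\subset\pi_\theta(D)$.
\begin{itemize}
\item[(a)] If $\gamma<\sqrt2$, then $\pi_\theta\tmu$ is absolutely continuous. Its density $Y_\theta$ satisfies $\sup_\theta\|Y_\theta\|_{L^p}<\infty$ for $1\le p<p_*$, and $Y_\theta\notin L^p(I)$ for $p>p_*$.
\item[(b)] If $\gamma\ge\sqrt2$, then $\pi_\theta\tmu$ is singular, and is exact dimensional with dimension $2-\gamma^2/2$.
\item[(c)] If $\gamma<2-\sqrt2$, then $(\theta,u)\mapsto Y_\theta(u)$ is H\"older continuous on $S^1\times\R$. If moreover $D$ is rotund, it is $\beta$-H\"older for every $0<\beta<\beta_*$.
\item[(d)] If $\max\{\beta_*,0\}<\beta\le1$, then $\pi_\theta\tmu$ has no $\beta$-H\"older density on $I$. In particular, if $\gamma\ge2-\sqrt2$ then no projection has a H\"older density.
\end{itemize}
\end{theorem}

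\subsection{Parameterized families of measures}

Let $(\T,d)$ be a bounded metric space of finite upper box dimension. Let $\{\nu_t:t\in\T\}$ be Borel measures supported in a fixed bounded subset of $\R^2$. Write $\mathcal Q_n$ for the family of half-open dyadic squares of side $2^{-n}$. We assume that, for some $0<\alpha\le2$, $\lambda>0$ and $\kappa\ge0$:
\begin{itemize}
\item[(H1)] $\nu_t(B(x,r))\le Cr^\alpha$ for all $t$, $x$ and $r$;
\item[(H2)] $|\int g\,d\nu_s-\int g\,d\nu_t|\le Cd(s,t)^\lambda$ whenever $|g|\le1$ and $\mathrm{Lip}(g)\le1$;
\item[(H3)] $\sum_{Q\in\mathcal Q_n}\sup_{t}\nu_t(Q)\le C2^{n\kappa}$ for all $n$.
\end{itemize}
Condition (H3) measures how widely the family spreads over the plane. It follows from (H1) when $\kappa=2-\alpha$, so it serves only to allow smaller values of $\kappa$. Put
\[
Y_{t,n}=\int F_n\,d\nu_t,\qquad \gamma_*(\alpha,\kappa)=\sqrt{2\alpha+2\kappa}-\sqrt{2\kappa}.
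\]

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and $\gamma<\gamma_*(\alpha,\kappa)$. Then, almost surely, $Y_{t,n}$ converges uniformly on $\T$, at an exponential rate, to a H\"older continuous function $Y_t$. Moreover, $F_n\nu_t$ converges weakly for all $t$ simultaneously, and $t\mapsto\tnu_t$ is weakly continuous.

In particular, {\rm(H1)} and {\rm(H2)} alone give these conclusions for all $\gamma<2-\sqrt{4-2\alpha}$.
\end{theorem}

The threshold cannot be raised for any $\alpha$ and any $0<\kappa\le2-\alpha$.

\begin{proposition}\label{sharp}
Let $\alpha,\kappa>0$ with $\alpha+\kappa\le2$. There is a family of measures in $D$ satisfying {\rm(H1)--(H3)} such that, if $\gamma_*(\alpha,\kappa)<\gamma<\sqrt{2\alpha}$, then $\sup_tY_{t,n}\to\infty$ almost surely.
\end{proposition}

\subsubsection{Comparison with the theorem of Falconer and Jin}
In \cite{FJ}, $\nu$ is a finite measure on a measurable space, and $\nu_t=\nu\circ f_t^{-1}$ for maps $f_t:I_t\to\overline D$ defined on measurable subsets $I_t$. Besides a regularity condition on $\partial D$, the hypotheses are:
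\begin{itemize}
\item[(A1)] condition (H1);
\item[(A2)] $\sup_{I_s\cap I_t}|f_s-f_t|\le Cd(s,t)^{\alpha_2}$ and $\nu(I_s\triangle I_t)\le Cd(s,t)^{\alpha_2'}$ when $d(s,t)$ is small, where $\alpha_2,\alpha_2'>0$;
\item[(A3)] $\T$ is compact and bi-Lipschitz equivalent to a convex subset of $[0,1]^k$.
\end{itemize}
With $\lambda_0=\min\{\alpha_2,2\alpha_2'\}$, their main theorem gives uniform convergence to a H\"older limit if $\alpha>\gamma^2/2$, $k\ge\lambda_0/2$ and
\begin{equation}\label{old}
\frac k{\lambda_0}+\frac{4k^2-\lambda_0k}{\lambda_0^2}\gamma^2+\frac{2k\gamma}{\lambda_0^2}\sqrt{4k^2\gamma^2+2k(1-\gamma^2)\lambda_0}<\frac12\Big(\frac\alpha\gamma-\frac\gamma2\Big)^2.
\end{equation}

\begin{corollary}\label{compare}
Under {\rm(A1)--(A3)}, the conclusions of Theorem \ref{main} hold if $\alpha>\gamma^2/2$ and
\begin{equation}\label{new}
\min\Big\{\frac k{\alpha_2},\,2-\alpha\Big\}<\frac12\Big(\frac\alpha\gamma-\frac\gamma2\Big)^2.
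\end{equation}
\end{corollary}

The left side of \eqref{old} exceeds $k/\lambda_0\ge k/\alpha_2$, so \eqref{new} is always weaker. Unlike that of \eqref{old}, the left side of \eqref{new} stays bounded as $k\to\infty$. For example, the range $\gamma<2-\sqrt2$ applies equally to arclength on all chords and on all circles in $D$.

\subsubsection{Quantum length of curves}
Let $f:[0,1]\to D$ be measurable, and let $\nu_t$ be the image under $f$ of Lebesgue measure on $[0,t]$. Suppose that $\nu_1(B(x,r))\le Cr^\alpha$. Since $\nu_t\le\nu_1$, we may take $\kappa=0$. Hence the quantum length $t\mapsto Y_t$ is H\"older continuous for all $\gamma<\sqrt{2\alpha}$. The range obtained in \cite{FJ} was $\gamma<(\sqrt{6\alpha+1}-1)/3$.

\begin{remark}\rm
We do not decide the endpoint cases $\gamma=\gamma_*(\alpha,\kappa)$, $p=p_*$ and $\beta=\beta_*$ in general. At $\gamma=2-\sqrt2$ the projected densities lie in every $L^p$ with $p<\infty$ and are not H\"older, but we leave open whether they are continuous.
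\end{remark}

\section{A square function estimate}

\subsection{Notation and local estimates}

We write $A_n\la B_n$ if, almost surely, for every $\varepsilon>0$ there is a finite random $C$ with $A_n\le C2^{\varepsilon n}B_n$ for all $n$. If $A_n$ and $B_n$ depend on further variables, such as $x$, $z$, $t$ or $\theta$, then $C$ must not depend on them. Markov's inequality and the Borel--Cantelli lemma give two criteria.
\begin{itemize}
\item[(M1)] If $A_n\ge0$ and $\E A_n\le Cb_n$ with $b_n$ deterministic, then $A_n\la b_n$.
\item[(M2)] Suppose that $A_n$ is the maximum of at most $C2^{Kn}$ non-negative random variables, and that for each $p$ their $p$th moments are bounded uniformly in $n$. Then $A_n\la1$.
\end{itemize}

Let $Z_n=2^{-n}\Z^2$ and $Z_n^\circ=\{z\in Z_n:\dist(z,D^c)>4\cdot2^{-n}\}$. For $z\in Z_n$, the level $n$ being understood, put
\[
B_z=\overline{B(z,2\cdot2^{-n})},\qquad U_z=B(z,4\cdot2^{-n}),\qquad w_z=F_n(z).
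\]
Let $\Lambda(s)=\max\{1-|s|,0\}$ and $\varphi_z(x)=\Lambda(2^n(x_1-z_1))\Lambda(2^n(x_2-z_2))$. The functions $\varphi_z$, $z\in Z_n$, form a partition of unity, and $\varphi_z$ is supported in the interior of $B_z$. We split the increment $\Delta_n=F_{n+1}-F_n$ into
\[
\Delta_n^\circ=\sum_{z\in Z_n^\circ}\varphi_z\Delta_n\qquad\text{and}\qquad\Delta_n^\partial=\Delta_n-\Delta_n^\circ.
\]
Thus $\Delta_n^\partial(x)=0$ if $\dist(x,D^c)>6\cdot2^{-n}$.

Fix $\eta\in[\frac14,\frac12)$ with $\eta>\beta_*$. Let $[g]_\eta$ denote the $\eta$-H\"older seminorm, and $\|g\|_{C^\eta}=\sup|g|+[g]_\eta$. For a function $g$ on $B_z$ put
\[
\|g\|_z=\sup_{B_z}|g|+2^{-n\eta}[g|_{B_z}]_\eta.
\]
This norm is submultiplicative. Also, extending $\varphi_zg$ by zero to $\R^2$,
\begin{equation}\label{cut}
[\varphi_zg]_\eta\le C2^{n\eta}\|g\|_z.
\end{equation}

\begin{lemma}\label{variances}
For all $x,y$ and $n$,
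\[
\Var(\Gamma_n(x)-\Gamma_n(y))\le2^{n+1}|x-y|,\qquad\Var(\Gamma_{n+1}(x)-\Gamma_n(x))\le\log2.
\]
If $\dist(x,D^c)\le4\cdot2^{-n}$, then $\Var\Gamma_n(x)\le\log80$.
\end{lemma}

\begin{proof}
Let $r=2^{-n}$. The logarithmic potential at $w$ of the uniform probability measure on $\partial B(x,r)$ is $-\log\max\{|w-x|,r\}$, which is $r^{-1}$-Lipschitz in $x$. The first two bounds follow from this formula and (G1).

For the third, let $w,w'\in D$ lie on $\partial B(x,r)$. Choose a conformal map $f$ from the unit disc onto $D$ with $f(0)=w$, and write $w'=f(v)$. Then $G_D(w,w')=-\log|v|$. If $|v|\le\frac12$, Koebe's growth theorem gives
\[
|w-w'|\le4R(w,D)|v|\le80r|v|.
\]
If $|v|>\frac12$, the inequality $|w-w'|\le80r|v|$ is trivial. So $G_D(w,w')\le\log(80r/|w-w'|)$, and averaging over the circle gives the claim.
\end{proof}

We will use the following consequence of Kolmogorov's criterion and the Borell--TIS inequality, applied after rescaling $B_z$ to a fixed disc.
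\begin{itemize}
\item[(K)] Let $X$ be a continuous centred Gaussian process on $B_z$ with $\Var X(z)\le C$ and $\Var(X(x)-X(y))\le C2^n|x-y|$. Then $\|X\|_z$ has Gaussian tails, with constants depending only on $C$ and $\eta$. Since $\|\e^{cX}\|_z\le\e^{|c|\|X\|_z}$, every moment of $\|\e^{cX}\|_z$ is bounded uniformly in $n$ and $z$.
\end{itemize}

The sums of powers of the weights $w_z$ are governed by the function
\[
\zeta(p)=\begin{cases}2+\frac{\gamma^2}2p(p-1),&1\le p\le2/\gamma,\\ p\,(2\gamma-\frac{\gamma^2}2),&p\ge2/\gamma,\end{cases}
\]
which is familiar from the multifractal analysis of GMC \cite{Ber}.

\begin{lemma}\label{local}
For each fixed $A>0$ and $p\ge1$,
\begin{gather}
\|F_n\|_z+\|F_{n+1}\|_z\la w_z\quad(z\in Z_n),\qquad F_n(x)\la F_n(y)\quad(|x-y|\le A2^{-n}),\label{harnack}\\
\sum_{z\in Z_n^\circ}w_z^p\la2^{n\zeta(p)},\qquad\sup_{\R^2}F_n\la2^{n(2\gamma-\gamma^2/2)},\label{upper}\\
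\sup_{\R^2}|\Delta_n^\partial|+\sup_{D^c}F_n\la2^{-n\gamma^2/2},\qquad[\Delta_n^\partial]_\eta\la2^{n\eta},\label{bdry}\\
\|F_n\|_{C^\eta}+\|\Delta_n^\circ\|_{C^\eta}\la2^{3n}.\label{crude}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{variances}, (K) applies to $\Gamma_n-\Gamma_n(z)$ and $\Gamma_{n+1}-\Gamma_n(z)$ on $B_z$. These processes vanish identically for all but $O(4^n)$ points $z\in Z_n$. So (M2) gives the first part of \eqref{harnack}, and also $\|1/F_n\|_z\la1/w_z$. The second part follows by passing along a chain of boundedly many discs $B_z$.

The last assertion of Lemma \ref{variances} and (M2) give $w_z\la2^{-n\gamma^2/2}$ for $z\in Z_n\setminus Z_n^\circ$. With \eqref{cut} and \eqref{harnack}, this proves \eqref{bdry}.

For $z\in Z_n^\circ$, \eqref{var} gives
\begin{equation}\label{moment}
\E w_z^p\le C_p2^{n\gamma^2p(p-1)/2}.
\end{equation}
So (M1) proves the first bound in \eqref{upper} for $p\le2/\gamma$. The remaining bounds in \eqref{upper} follow because the $\ell^p$ norms with $2/\gamma\le p\le\infty$ are dominated by the $\ell^{2/\gamma}$ norm. Finally, $2\gamma-\gamma^2/2\le2$, so \eqref{crude} follows from \eqref{cut}, \eqref{harnack} and \eqref{upper}.
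\end{proof}

Since $F_n\to0$ uniformly off $D$, restricting the measures $\nu_t$ to $D$ does not change any of the limits that we consider.

\subsection{The square function}

For a finite signed measure $\sigma$ and $z\in Z_n$, define
\[
|\sigma|_z=\sup\Big\{\Big|\int\varphi_zg\,d\sigma\Big|:\|g\|_z\le1\Big\}.
\]
If $\sigma$ is positive, then $|\sigma|_z\le\sigma(B_z)$. The next proposition holds for every $\gamma\in(0,2)$, and needs no regularity of the measures.

\begin{proposition}\label{square}
For $N\ge1$, let $\mathcal M_N$ be a deterministic family of at most $C2^{KN}$ finite signed measures. Almost surely, for every $\varepsilon>0$ there is $C'<\infty$ such that
\[
\Big|\int\Delta_n^\circ\,d\sigma\Big|\le C'2^{\varepsilon N}\Big(\sum_{z\in Z_n^\circ}w_z^2\,|\sigma|_z^2\Big)^{1/2}\qquad\text{for all }1\le n\le N,\ \sigma\in\mathcal M_N.
\]
\end{proposition}

\begin{proof}
Divide $Z_n^\circ$ into $81$ classes according to the residue of $2^nz$ modulo $9\Z^2$. Fix one class $\mathcal C$. The discs $U_z$, $z\in\mathcal C$, have disjoint closures in $D$. By (G2), on $U_z$ we have $\Gamma=\Gamma^z+h_z$, where $h_z$ is harmonic, and the fields $\Gamma^z$ are independent GFFs on the discs $U_z$. They are independent of $\mathcal G=\sigma(h_z:z\in\mathcal C)$.

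Circles of radius at most $2^{-n}$ centred in $B_z$ lie in $U_z$. By the mean value property, on $B_z$ we have $\Delta_n=H_zV_z$, where
\[
H_z=2^{-n\gamma^2/2}\e^{\gamma h_z}=F_n\e^{-\gamma\Gamma_n^z},\qquad V_z=2^{-\gamma^2/2}\e^{\gamma\Gamma_{n+1}^z}-\e^{\gamma\Gamma_n^z}.
\]
Formula \eqref{var} for the domain $U_z$ shows that $\E V_z(x)=0$ for $x\in B_z$. By \eqref{var}, Lemma \ref{variances} for $U_z$, and (K), all moments of $\|V_z\|_z$ and $\|\e^{-\gamma\Gamma_n^z}\|_z$ are bounded uniformly in $n$ and $z$. In particular, (M2) and \eqref{harnack} give
\begin{equation}\label{Hz}
\|H_z\|_z\la w_z\qquad(z\in Z_n^\circ).
\end{equation}

Given $\mathcal G$, the variables $X_z=\int\varphi_zH_zV_z\,d\sigma$, $z\in\mathcal C$, are independent and centred. They satisfy $|X_z|\le|\sigma|_z\|H_z\|_z\|V_z\|_z$. For $p\ge2$, the Marcinkiewicz--Zygmund and Minkowski inequalities therefore give
\[
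\E\Big(\Big|\sum_{z\in\mathcal C}X_z\Big|^p\,\Big|\,\mathcal G\Big)\le C_p\Big(\sum_{z\in\mathcal C}\|H_z\|_z^2\,|\sigma|_z^2\Big)^{p/2}.
\]
The right side is $\mathcal G$-measurable. Hence the quotient
\[
\Big|\sum_{z\in\mathcal C}X_z\Big|\Big/\Big(\sum_{z\in\mathcal C}\|H_z\|_z^2\,|\sigma|_z^2\Big)^{1/2},
\]
with $0/0=0$, has $p$th moment at most $C_p$, whatever $n$, $\mathcal C$ and $\sigma$ are. There are at most $81NC2^{KN}$ such quotients with $n\le N$ and $\sigma\in\mathcal M_N$. By (M2), their maximum is almost surely $O(2^{\varepsilon N})$ for every $\varepsilon>0$. Sum over the classes and apply \eqref{Hz}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Uniform convergence and H\"older continuity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m_z=\sup_t\nu_t(B_z)$. By (H1) and (H3), $m_z\le C2^{-n\alpha}$ and $\sum_{z\in Z_n}m_z\le C2^{n\kappa}$. Put
\begin{equation}\label{b}
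b=\alpha+\frac{\gamma^2}2-\gamma\sqrt{2\alpha+2\kappa}=\frac12\big(\sqrt{2\alpha+2\kappa}-\gamma\big)^2-\kappa.
\end{equation}
The hypothesis on $\gamma$ gives $b>0$ and $p:=\sqrt{2\alpha+2\kappa}/\gamma>1$. By \eqref{moment},
\[
\E\sum_{z\in Z_n^\circ}(w_zm_z)^p\le C2^{n\gamma^2p(p-1)/2}\,2^{-n\alpha(p-1)}\,2^{n\kappa}=C2^{-npb}.
\]
So (M1) gives
\begin{equation}\label{maxmass}
\max_{z\in Z_n^\circ}w_zm_z\la2^{-nb}.
\end{equation}

We next need a crude modulus of continuity. If $\|g\|_{C^\eta}\le1$, mollifying $g$ at scale $\delta\le1$ changes it by $O(\delta^\eta)$ and produces a function with Lipschitz constant $O(\delta^{-1})$. For $d(s,t)\le1$, take $\delta=d(s,t)^{\lambda/2}$. Then (H2) and $\eta\ge\frac14$ give $|\int g\,d(\nu_s-\nu_t)|\le Cd(s,t)^{\lambda/8}$. This bound is trivial for $d(s,t)>1$. By \eqref{crude}, almost surely
\begin{equation}\label{modulus}
|Y_{s,n}-Y_{t,n}|\le C2^{4n}d(s,t)^{\lambda/8}\qquad\text{for all }n,s,t.
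\end{equation}

Let $\T_n$ be a $2^{-48n/\lambda}$-net in $\T$. Since $\T$ has finite box dimension, we can arrange that $\#\T_n\le C2^{Kn}$ for some $K$. Put $M_n=\sup_tY_{t,n}$, which is finite. Apply Proposition \ref{square} with $N=n$ and $\mathcal M_n=\{\nu_s:s\in\T_n\}$. For $s\in\T_n$, \eqref{maxmass} and \eqref{harnack} give
\[
\Big|\int\Delta_n^\circ\,d\nu_s\Big|^2\la\sum_{z\in Z_n^\circ}w_z^2\nu_s(B_z)^2\la2^{-nb}\sum_{z\in Z_n^\circ}w_z\nu_s(B_z)\la2^{-nb}M_n.
\]
The contribution of $\Delta_n^\partial$ is bounded by \eqref{bdry}. By \eqref{modulus}, replacing $t\in\T$ by a nearest point of $\T_n$ changes $Y_{t,n}$ and $Y_{t,n+1}$ by $O(4^{-n})$. Hence, for $0<c<\frac12\min\{b,\gamma^2\}$, almost surely
\begin{equation}\label{recursion}
\sup_t|Y_{t,n+1}-Y_{t,n}|\le C2^{-cn}(1+M_n)\qquad\text{for all }n.
\end{equation}
It follows that $1+M_{n+1}\le(1+C2^{-cn})(1+M_n)$, so $M_n$ is bounded. Now \eqref{recursion} shows that $Y_{t,n}$ converges to a limit $Y_t$, with $\sup_t|Y_t-Y_{t,n}|\le C2^{-cn}$. Together with \eqref{modulus}, this gives
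\[
|Y_s-Y_t|\le C\big(2^{-cn}+2^{4n}d(s,t)^{\lambda/8}\big)\qquad\text{for all }n.
\]
Choosing $n$ to balance the two terms shows that $Y$ is H\"older with exponent $c\lambda/(32+8c)$.

If $g\ge0$ is bounded and Lipschitz, then $\{g\nu_t\}$ also satisfies (H1)--(H3). Apply what we have proved to a countable set of such $g$ whose span is dense in the continuous functions on a closed disc containing all the supports. Since $M_n$ is bounded, this gives the weak convergence for all $t$ and the weak continuity of $t\mapsto\tnu_t$. The last assertion is the case $\kappa=2-\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compare}]
Condition (A2) gives (H2) with $\lambda=\min\{\alpha_2,\alpha_2'\}$. We check (H3) with $\kappa=k/\alpha_2$.

For $Q\in\mathcal Q_n$ choose $t_Q$ with $\nu_{t_Q}(Q)\ge\frac12\sup_t\nu_t(Q)$. By (A3), $\T$ is covered by $O(2^{nk/\alpha_2})$ sets of diameter at most $2^{-n/\alpha_2}$. Fix a point $y$ of the underlying space. By (A2), for large $n$ the points $f_t(y)$, with $t$ in one of these sets and $y\in I_t$, meet $O(1)$ squares of $\mathcal Q_n$. Therefore
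\[
\sum_Q\mathbf 1\{y\in I_{t_Q},\ f_{t_Q}(y)\in Q\}\le C2^{nk/\alpha_2}.
\]
Integrating with respect to $\nu$ gives (H3).

We may thus take $\kappa=\min\{k/\alpha_2,2-\alpha\}$. The hypotheses say that $\alpha/\gamma-\gamma/2>\sqrt{2\kappa}$, which is equivalent to $\gamma<\gamma_*(\alpha,\kappa)$.
\end{proof}

\subsection{Sharpness}

The following lower bound for the maximum of the field is a standard consequence of the non-degeneracy of GMC.

\begin{lemma}\label{thick}
Suppose that a compact set $K\subset D$ carries a measure $\omega\ne0$ with $\omega(B(x,r))\le Cr^s$, where $s>0$. Then, almost surely,
\[
\liminf_{n\to\infty}\frac{\max_K\Gamma_n}{n\log2}\ge\sqrt{2s}.
\]
\end{lemma}

\begin{proof}
Let $W_n(a)=\int2^{-na^2/2}\e^{a\Gamma_n}\,d\omega$. For $0<a'<a<\sqrt{2s}$,
\[
W_n(a)\le W_n(a')\exp\Big((a-a')\big(\max_K\Gamma_n-\tfrac{a+a'}2\,n\log2\big)\Big).
\]
Both $W_n(a)$ and $W_n(a')$ converge almost surely, by Theorem \ref{main} for a single measure. By (F1), $\lim W_n(a)>0$ with positive probability. So the lower limit in the statement is at least $a'$ with positive probability.

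This event is unaffected by adding a function in $C_c^\infty(D)$ to $\Gamma$. It is therefore a tail event for the coefficients of $\Gamma$ in an orthonormal basis of such functions, and has probability one. Let $a'\uparrow\sqrt{2s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose disjoint sets $J,J'\subset\mathbb N$ with
\[
\#(J\cap[1,n])=\tfrac12\alpha n+O(1),\qquad\#(J'\cap[1,n])=\tfrac12\kappa n+O(1).
\]
Let $\omega_J$ be the law of $\sum_{j\in J}2^{-j}e_j$, where the $e_j$ are independent and uniform on $\{0,1\}^2$, and let $K_J$ be its support. Then $\omega_J(B(x,r))\asymp r^\alpha$ for $x\in K_J$ and $r\le1$. Similarly, $\omega_{J\cup J'}$ is regular of dimension $\alpha+\kappa$ on $K=K_{J\cup J'}=K_J+K_{J'}$.

For $t\in\T=K_{J'}$, let $\nu_t$ be the translate of $\omega_J$ by $t$. After applying a similarity we may assume that $K\subset D$. Conditions (H1) and (H2) are clear. Condition (H3) holds because $K$ meets $O(2^{n(\alpha+\kappa)})$ squares of $\mathcal Q_n$.

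Let $x$ maximize $\Gamma_n$ on $K$, and choose $t$ with $x\in\operatorname{supp}\nu_t$. By \eqref{harnack} and Lemma \ref{thick},
\[
Y_{t,n}\ga2^{-n\alpha}F_n(x)\ga2^{-nb},
\]
with $b$ as in \eqref{b}. In the stated range of $\gamma$ we have $b<0$.
\end{proof}

\section{Projections of the LQG measure: proofs}

By Theorem \ref{main} for a single measure, $F_n\mathbf 1_D\,dx\to\tmu$ weakly in $\R^2$, almost surely. By \eqref{var} and Lemma \ref{variances}, $\E F_n(x)\le C(\dist(x,D^c)+2^{-n})^{\gamma^2/2}$. So Fatou's lemma gives $\tmu(\partial D)=0$.

\subsection{Lower bounds for masses}

\begin{lemma}\label{mass}
For $\overline{B(x,2^{-n})}\subset D$, define $\chi_{x,n}$ by
\[
\tmu(B(x,2^{-n-1}))=4^{-n}F_n(x)\chi_{x,n}.
\]
For every $p>0$, $\E\chi_{x,n}^{-p}$ is bounded uniformly in $x$ and $n$.
\end{lemma}

\begin{proof}
Let $r=2^{-n}$ and $U=B(x,r)$, and write $\Gamma=\Gamma^U+h$ on $U$. Then $h(x)=\Gamma_n(x)$, and $\tmu=\e^{\gamma h}\tmu^U$ on $U$, where $\tmu^U$ is the LQG measure of $\Gamma^U$. By scaling, $\tmu^U(B(x,r/2))=r^{2+\gamma^2/2}\chi'$, where $\chi'$ has the law of the variable in (F2). Hence
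\[
\chi_{x,n}\ge\chi'\exp\Big(-\gamma\sup_{B(x,r/2)}|h-h(x)|\Big).
\]
On $B(x,r/2)$ we have $\Gamma_{n+2}=\Gamma^U_{n+2}+h$, with independent summands. So Lemma \ref{variances} gives $\Var(h(y)-h(y'))\le8|y-y'|/r$ there. As in (K), the supremum has uniformly Gaussian tails, and the lemma follows from (F2).
\end{proof}

\begin{lemma}\label{lower}
Let $K\subset D$ be a closed disc and $p\ge1$. For $n$ large enough that $Z_n\cap K\ne\emptyset$,
\[
\max_{z\in Z_n\cap K}w_z\ga2^{n(2\gamma-\gamma^2/2)},\qquad\sum_{z\in Z_n\cap K}w_z^p\ga2^{n\zeta(p)}.
\]
\end{lemma}

\begin{proof}
Let $K'$ be a smaller concentric closed disc. The first bound follows from \eqref{harnack} and Lemma \ref{thick} for Lebesgue measure on $K'$. It implies the second bound when $p\ge2/\gamma$.

If $a=p\gamma<2$, then by \eqref{harnack}
\[
\sum_{z\in Z_n\cap K}w_z^p\ga4^n\int_{K'}F_n^p\,dx=2^{n\zeta(p)}\int_{K'}2^{-na^2/2}\e^{a\Gamma_n}\,dx.
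\]
The lower limit of the last integral is at least the $a$-LQG mass of the interior of $K'$. This is almost surely positive, by Lemma \ref{mass}.
\end{proof}

\subsection{Absolute continuity and integrability}

Let $\T=S^1\times[-R_0,R_0]$. For $t=(\theta,u)\in\T$, let $\ell_t$ be the line $\{x:x\cdot\theta=u\}$, parameterized by $L_t(v)=u\theta+v\theta^\perp$. Let $\nu_t$ be the image under $L_t$ of Lebesgue measure on $[-R_0,R_0]$, and put
\[
d(s,t)=\max_{|v|\le R_0}|L_s(v)-L_t(v)|.
\]
This metric is at most a constant times the Euclidean one. Conditions (H1)--(H3) hold with $\alpha=\lambda=\kappa=1$.

Write $Y_n(\theta,u)=Y_{t,n}$. Then $Y_n(\theta,\cdot)$ is the density of the image under $\pi_\theta$ of $F_n\,dx$, restricted to a square containing $B(0,R_0)$. By \eqref{bdry}, almost surely
\begin{equation}\label{weak}
Y_n(\theta,u)\,du\to\pi_\theta\tmu\quad\text{weakly, for every }\theta.
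\end{equation}

For $q\ge1$ define
\[
S_q(n,t)=\sum_{z\in Z_n^\circ:\ \dist(z,\ell_t)\le3\cdot2^{-n}}(2^{-n}w_z)^q.
\]
Let $\T_n$ be a $2^{-20n}$-net in $\T$ with $O(2^{40n})$ points, and let $s\in\T_n$ be nearest to $t$. Then $\nu_s(B_z)\le4\cdot2^{-n}$, and $\nu_s(B_z)=0$ unless $z$ is within $3\cdot2^{-n}$ of $\ell_t$. By \eqref{crude},
\begin{equation}\label{neterror}
\Big|\int\Delta_n^\circ\,d(\nu_s-\nu_t)\Big|\la2^{3n}d(s,t)^\eta\le4^{-n}.
\end{equation}
So Proposition \ref{square} and \eqref{bdry} give, for all $t\in\T$,
\begin{equation}\label{lines}
\Big|\int\Delta_n^\circ\,d\nu_t\Big|\la S_2(n,t)^{1/2}+4^{-n},\qquad|Y_{t,n+1}-Y_{t,n}|\la S_2(n,t)^{1/2}+2^{-n\gamma^2/2}.
\end{equation}

For each $z$ in the sum defining $S_q(n,t)$, we have $\nu_t(U_z)\ge2^{-n}$. The discs $U_z$ have bounded overlap, so \eqref{harnack} gives the first of the following bounds. The second comes from \eqref{upper}, since each $z$ contributes only for $u$ in an interval of length $6\cdot2^{-n}$:
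\begin{equation}\label{Sq}
S_1(n,t)\la Y_{t,n},\qquad\int S_q(n,(\theta,u))\,du\la2^{n(\zeta(q)-q-1)}.
\end{equation}
Both bounds are uniform in $\theta$.

\begin{proof}[Proof of Theorem \ref{proj}{\rm(a)}]
A direct calculation shows that $\zeta(p)<p+1$ for $1<p<p_*$, and that $\zeta(p)>p+1$ for $p>p_*$. It is enough to consider countably many $p$.

Let $1<p<p_*$. Put $\vartheta=0$ if $p\le2$, and $\vartheta=\frac{p-2}{2(p-1)}$ if $p>2$. By monotonicity of the $\ell^p$ norms in the first case, and H\"older's inequality in the second,
\[
S_2^{1/2}\le S_1^\vartheta\,\big(S_p^{1/p}\big)^{1-\vartheta}.
\]
Let $M_n=\sup_\theta\|Y_n(\theta,\cdot)\|_{L^p}$. By \eqref{lines}, \eqref{Sq} and H\"older's inequality in $u$,
\begin{equation}\label{Lp}
\sup_\theta\|Y_{n+1}(\theta,\cdot)-Y_n(\theta,\cdot)\|_{L^p}\la M_n^\vartheta\,2^{n(1-\vartheta)(\zeta(p)-p-1)/p}+2^{-n\gamma^2/2}.
\end{equation}
So the left side is at most $C2^{-cn}(1+M_n)$ for some $c>0$. As after \eqref{recursion}, $M_n$ is bounded, and $Y_n(\theta,\cdot)$ converges in $L^p$, uniformly in $\theta$. By \eqref{weak}, the limit is a density for $\pi_\theta\tmu$.

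Conversely, let $p>1$ and suppose that $Y_\theta\in L^p(I)$. Choose a closed disc $K\subset D$, with rational centre and radius, such that $\pi_\theta(K)\subset I$. Let $r=2^{-n}$, with $n$ large. The discs $B(z,r/2)$, $z\in Z_n\cap K$, are disjoint. Those with $z\cdot\theta\in[kr,(k+1)r)$ project into $I_k=[(k-1)r,(k+2)r]$, and $I_k\subset I$ if there is such a $z$. Summing over these $k$ and using H\"older's inequality,
\[
\sum_{z\in Z_n\cap K}\tmu(B(z,r/2))^p\le\sum_k\big(\pi_\theta\tmu(I_k)\big)^p\le Cr^{p-1}\|Y_\theta\|_{L^p(I)}^p.
\]
By Lemma \ref{mass}, (M2) and Lemma \ref{lower}, the left side is $\ga2^{n(\zeta(p)-2p)}$. This lower bound holds on an event of probability one that does not involve $\theta$. Hence $\zeta(p)\le p+1$, that is, $p\le p_*$.
\end{proof}

\subsection{Singular projections}

\begin{proof}[Proof of Theorem \ref{proj}{\rm(b)}]
\emph{Singularity and the upper bound.} Fix $x\in D$. Adding $\gamma G_D(x,\cdot)$ to the field multiplies $\tmu$ by $\e^{\gamma^2G_D(x,\cdot)}$. For large $n$, this factor is at least $c_x2^{n\gamma^2}$ on $B(x,2^{-n-1})$. So the mass of this disc for the shifted field is at least
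\[
c_x2^{-n(2-\gamma^2/2)}\e^{\gamma\Gamma_n(x)}\chi_{x,n}.
\]
By Lemma \ref{mass} and the Borel--Cantelli lemma, $\chi_{x,n}\ge1/n$ eventually. By the law of the iterated logarithm, $\Gamma_n(x)=o(n)$, and $\Gamma_n(x)\ge\sqrt n$ infinitely often. In view of (F3), almost surely, for $\tmu$-almost every $x$,
\[
\limsup_{r\to0}\frac{\log\tmu(B(x,r))}{\log r}\le2-\frac{\gamma^2}2,\qquad\limsup_{r\to0}\frac{\tmu(B(x,r))}{r^{2-\gamma^2/2}}=\infty.
\]
Since $\pi_\theta\tmu(B(\pi_\theta x,r))\ge\tmu(B(x,r))$, both statements pass to every projection. As $2-\gamma^2/2\le1$, the upper derivative of $\pi_\theta\tmu$ with respect to Lebesgue measure is infinite $\pi_\theta\tmu$-almost everywhere. So $\pi_\theta\tmu$ is singular.

\emph{The lower bound.} Fix $1<q<2/\gamma$, so that $q<2$. Put
\[
\tau=2q-\zeta(q)=(q-1)(2-\gamma^2q/2)\in(0,q-1).
\]
For $k\in\Z$, let $\sigma_{\theta,n,k}$ be the measure $\Lambda(2^nx\cdot\theta-k)\,dx$ on $B(0,R_0)$. It is non-zero for $O(2^n)$ values of $k$. Let $P_k=\int\Lambda(2^nx\cdot\theta-k)\,\tmu(dx)$. Then
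\begin{equation}\label{Pk}
P_k=\int F_n\,d\sigma_{\theta,n,k}+\sum_{m\ge n}\int\Delta_m\,d\sigma_{\theta,n,k}.
\end{equation}
We estimate the norm of each term in $\ell^q(k)$, uniformly in $\theta$.

The derivation of \eqref{Lp}, with $p=q$ and $\vartheta=0$, is valid for all $\gamma$. It gives $\|Y_n(\theta,\cdot)\|_{L^q}\la2^{n(q-1-\tau)/q}$. By H\"older's inequality, the first term of \eqref{Pk} therefore has norm at most
\[
2^{-n(q-1)/q}\|Y_n(\theta,\cdot)\|_{L^q}\la2^{-n\tau/q}.
\]

For the other terms, apply Proposition \ref{square} at level $m$ to the measures $\sigma_{\theta',n,k}$, where $n\le m$ and $\theta'$ lies in a $2^{-8m}$-net of $S^1$. By \eqref{upper}, replacing $\theta$ by a nearest $\theta'$ changes $\int\Delta_m\,d\sigma_{\theta,n,k}$ by $\la2^{-5m}$. By \eqref{bdry} and $\gamma^2\ge2$, the contribution of $\Delta_m^\partial$ is $\la2^{-m-n}$. Here and in the next display, $\la$ refers to the index $m$. Thus
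\[
\Big|\int\Delta_m\,d\sigma_{\theta,n,k}\Big|\la\Big(\sum_{z\in Z_m^\circ:\ |2^nz\cdot\theta'-k|\le3}(4^{-m}w_z)^q\Big)^{1/q}+2^{-m-n}.
\]
Each $z$ occurs for at most seven $k$. So, by \eqref{upper}, this term has norm $\la2^{-m\tau/q}$. Summing over $m\ge n$, we obtain
\[
\sum_kP_k^q\la2^{-n\tau}\qquad\text{uniformly in }\theta.
\]

The set $\{u:|2^nu-k|\le\frac12\}$ has $\pi_\theta\tmu$-measure at most $2P_k$. For $u$ in this set, $\pi_\theta\tmu(B(u,2^{-n-2}))\le4P_k$. Hence
\[
\pi_\theta\tmu\big\{u:\pi_\theta\tmu(B(u,2^{-n-2}))>4\cdot2^{-ns}\big\}\le2\cdot2^{ns(q-1)}\sum_kP_k^q.
\]
This is summable in $n$ if $s<\tau/(q-1)$. By the Borel--Cantelli lemma for the measure $\pi_\theta\tmu$, its lower local dimension is at least $2-\gamma^2q/2$ almost everywhere. Let $q\downarrow1$ along a sequence.
\end{proof}

\subsection{H\"older continuity}

\begin{lemma}\label{rotund}
If $D$ is rotund, then for every line $\ell$ and every $r>0$, the set $\{x\in\ell\cap D:\dist(x,\partial D)\le r\}$ has length at most $Cr^{1/2}$.
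\end{lemma}

\begin{proof}
Let $\rho$ be the largest radius of curvature of $\partial D$. We may assume that $r<\rho$. The function $\dist(\cdot,\partial D)$ is concave on $D$, so the set is a union of at most two segments.

Let $[x_1,x_2]$ be contained in one of them, with midpoint $x_0$, and choose $y\in\partial D$ with $|x_0-y|\le r$. By Blaschke's rolling theorem, $D$ lies in a disc of radius $\rho$ whose boundary passes through $y$. If $o$ is the centre of this disc, then
\[
(\rho-r)^2\le|x_0-o|^2\le\rho^2-\tfrac14|x_1-x_2|^2.
\]
So $|x_1-x_2|^2\le8\rho r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}{\rm(c)}]
We have $\gamma_*(1,1)=2-\sqrt2$. By Theorem \ref{main} and \eqref{weak}, $Y_\theta(u)=Y_t$ is H\"older continuous on $\T$. It vanishes when $|u|=R_0$, by \eqref{bdry}, so it extends by zero to a H\"older function on $S^1\times\R$.

Now let $D$ be rotund. We first show that
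\begin{equation}\label{S2}
\sup_tS_2(n,t)\la2^{-2n\beta_*}.
\end{equation}
Let $0<a<2-\sqrt2$ with $a\le2\gamma$. Apply Theorem \ref{main} and the first part of \eqref{Sq} with $a$ in place of $\gamma$. They show that the sum of $\e^{a\Gamma_n(z)}$, over the points $z$ occurring in $S_2(n,t)$, is $\la2^{n(1+a^2/2)}$. Also $\e^{\Gamma_n(z)}\la4^n$, by \eqref{upper}. Therefore
\[
S_2(n,t)\la2^{-n(2+\gamma^2)}\,2^{2n(2\gamma-a)}\,2^{n(1+a^2/2)}.
\]
If $2\gamma<2-\sqrt2$, take $a=2\gamma$, which gives $2^{-n(1-\gamma^2)}$. Otherwise let $a\uparrow2-\sqrt2$. Then $1-2a+a^2/2\to0$, and we obtain $2^{-n(2-4\gamma+\gamma^2)}$. This proves \eqref{S2}.

By \eqref{bdry} we may write
\[
Y_t=\int_DF_1\,d\nu_t+\sum_{n\ge1}\big(X_n^\circ(t)+X_n^\partial(t)\big),
\]
where $X_n^\circ(t)=\int\Delta_n^\circ\,d\nu_t$ and $X_n^\partial(t)=\int_D\Delta_n^\partial\,d\nu_t$. By \eqref{lines} and \eqref{S2}, $|X_n^\circ(t)|\la2^{-n\beta_*}$. By \eqref{bdry} and Lemma \ref{rotund}, $|X_n^\partial(t)|\la2^{-n/2}$.

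Let $2^{-N-1}<d(t,t')\le2^{-N}$ with $N\ge1$. From now on $\la$ refers to the index $N$. The terms with $n\ge N$ contribute $\la2^{-N\beta_*}$ to $|Y_t-Y_{t'}|$.

For $n<N$, choose $s,s'\in\T_N$ nearest to $t,t'$. As in \eqref{neterror}, this changes $X_n^\circ$ by $\la4^{-N}$. We have $d(s,s')\le2^{1-N}\le2^{-n}$. For $z\in Z_n$, the set of $v$ for which $L_s(v)$ or $L_{s'}(v)$ lies in $B_z$ has length at most $8\cdot2^{-n}$. It is empty unless $\dist(z,\ell_s)\le3\cdot2^{-n}$. By \eqref{cut}, it follows that
\[
|\nu_s-\nu_{s'}|_z\le C2^{-n}2^{(n-N)\eta}\,\mathbf 1\{\dist(z,\ell_s)\le3\cdot2^{-n}\}.
\]
Apply Proposition \ref{square} to $\mathcal M_N=\{\nu_s-\nu_{s'}:s,s'\in\T_N\}$. Using \eqref{S2} and $\eta>\beta_*$,
\[
|X_n^\circ(s)-X_n^\circ(s')|\la2^{(n-N)\eta}\,2^{-n\beta_*}\le2^{-N\beta_*}.
\]

It remains to treat the boundary terms with $n<N$. By Lemma \ref{rotund}, the set of $v$ for which exactly one of $L_t(v)$, $L_{t'}(v)$ lies in $D$ has length $O(2^{-N/2})$. The set of $v$ for which both lie in $D$, and $\Delta_n^\partial$ is non-zero at one of them, has length $O(2^{-n/2})$. So \eqref{bdry} gives
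\[
|X_n^\partial(t)-X_n^\partial(t')|\la2^{-N/2}+2^{-n/2}2^{(n-N)\eta}\le2\cdot2^{-N\eta}.
\]
In the same way, $\int_DF_1\,d\nu_t$ changes by $O(2^{-N\eta})$. Adding these $O(N)$ estimates gives $|Y_t-Y_{t'}|\la2^{-N\beta_*}$, as required.
\end{proof}

\subsection{Optimality of the H\"older exponent}

We show that the square function also bounds the oscillation of every projection from below. A single test function has too large a probability of being small to survive a union bound over directions. We therefore use a bounded number of conditionally independent test functions, supported in adjacent strips.

\begin{proof}[Proof of Theorem \ref{proj}{\rm(d)}]
Fix a closed disc $K\subset D$ with rational centre and radius, and a rational $\varepsilon>0$. Let $M=\lceil10/\varepsilon\rceil$. Choose a smooth function $\psi$ supported in $[-2,2]$, with $\psi=1$ on $[-1,1]$ and $\int\psi=0$. Choose $f\in C_c^\infty(B(0,1))$ with $f\ge0$, $f>0$ on $\overline{B(0,\frac12)}$, and $\frac1{2\pi}\int|\nabla f|^2=1$.

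Let $r=2^{-n}$. For $(\theta,u)\in\T$ and $1\le j\le M$, put $u_j=u+4jr$ and
\[
T_j(\theta,u)=\int\psi\Big(\frac{x\cdot\theta-u_j}r\Big)\,\tmu(dx).
\]

\emph{Step 1: a small ball estimate.} Fix $(\theta,u)$. Consider the points $x_{ij}=u_j\theta+2ir\theta^\perp$, $i\in\Z$, for which $\overline{B(x_{ij},r)}\subset D$. The discs $B(x_{ij},r)$ are disjoint, so the functions $f_{ij}=f((\cdot-x_{ij})/r)$ are orthonormal. By (G3), $\Gamma=\Gamma'+\sum\xi_{ij}f_{ij}$. Hence
\[
\tmu=\exp\Big(\gamma\sum\xi_{ij}f_{ij}\Big)\mu',
\]
where the measure $\mu'$ depends only on $\Gamma'$.

On $B(x_{ij},r)$, the integrand of $T_j$ equals $1$, and the integrands of the other $T_{j'}$ vanish. So, given $\Gamma'$, the variable $T_j$ is a function of the vector $\xi^j=(\xi_{ij})_i$ alone, and
\[
\frac{\partial T_j}{\partial\xi_{ij}}=\gamma\int f_{ij}\e^{\gamma\xi_{ij}f_{ij}}\,d\mu'.
\]
Put
\[
a_{ij}=\int f_{ij}\,d\mu',\qquad A_j=\Big(\sum_ia_{ij}^2\Big)^{1/2},\qquad\Omega_j=\Big\{\max_i|\xi_{ij}|\le n^{2/3}\Big\}.
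\]
Suppose that $A_j>0$. On the cube $\Omega_j$, the derivative of $T_j$ in the direction of the unit vector $(a_{ij}/A_j)_i$ is at least $\gamma\e^{-Cn^{2/3}}A_j$. So every line in this direction meets $\Omega_j\cap\{|T_j|<2^{-\varepsilon n}A_j\}$ in an interval of length at most $2\gamma^{-1}\e^{Cn^{2/3}}2^{-\varepsilon n}$. The component of $\xi^j$ in this direction is standard normal, and is independent of the orthogonal components. Therefore
\[
\mathbb P\big(\Omega_j\cap\{|T_j|<2^{-\varepsilon n}A_j\}\,\big|\,\Gamma'\big)\le C2^{-\varepsilon n/2}.
\]
This bound is trivial if $A_j=0$. The $M$ events are conditionally independent, so they all occur with probability $O(2^{-5n})$. Also $\mathbb P(\Omega_j^c)\le C2^n\e^{-n^{4/3}/2}$.

\emph{Step 2: all points of a net.} Let $\Theta_n$ be a $2^{-3n}$-net in $S^1$ with $O(2^{3n})$ points. There are $O(2^{4n})$ pairs $(\theta,u)\in\T$ with $\theta\in\Theta_n$ and $u\in r\Z$. By Step 1 and the Borel--Cantelli lemma, almost surely, for all large $n$ and all these pairs, every $\Omega_j$ occurs and $|T_j|\ge2^{-\varepsilon n}A_j$ for some $j$.

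On $\Omega_j$, Lemma \ref{mass} and (M2) give
\[
a_{ij}\ge c\,\e^{-Cn^{2/3}}\tmu(B(x_{ij},r/2))\ga4^{-n}F_n(x_{ij}).
\]
For large $n$ and each $j$, every $z\in Z_n\cap K$ with $|z\cdot\theta-u|\le r$ lies within $(4M+2)r$ of some $x_{ij}$. Each $x_{ij}$ is this close to boundedly many $z$. By \eqref{harnack}, for all large $n$ and all pairs in the net,
\begin{equation}\label{reverse}
\sum_{z\in Z_n\cap K:\ |z\cdot\theta-u|\le r}w_z^2\la2^{(4+2\varepsilon)n}\max_{j\le M}T_j(\theta,u)^2.
\end{equation}

\emph{Step 3: conclusion.} We work on the event of probability one on which \eqref{reverse} and Lemma \ref{lower} hold for all rational $K$ and $\varepsilon$. Suppose that $\pi_{\theta_0}\tmu$ has a $\beta$-H\"older density on $I$, where $0<\beta\le1$. Choose $K$ with $\pi_{\theta_0}(K)\subset I$, and let $\theta\in\Theta_n$ be nearest to $\theta_0$.

For large $n$, and all $u$ for which the sum in \eqref{reverse} is non-empty, the intervals $[u_j-2r,u_j+2r]$ lie in $I$. Since $\int\psi=0$, we get $T_j(\theta_0,u)=O(r^{1+\beta})$. Also $T_j(\theta,u)-T_j(\theta_0,u)=O(r^2)$. So each sum in \eqref{reverse} is $\la2^{2n(1-\beta+\varepsilon)}$. As $u$ varies, $O(2^n)$ of these sums cover $Z_n\cap K$. Hence
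\[
\max_{z\in Z_n\cap K}w_z\la2^{n(1-\beta+\varepsilon)},\qquad\sum_{z\in Z_n\cap K}w_z^2\la2^{n(3-2\beta+2\varepsilon)}.
\]
Compare these bounds with Lemma \ref{lower}, and let $\varepsilon\to0$. The first gives $\beta\le1-2\gamma+\gamma^2/2$. Since $\beta>0$, this forces $\gamma<1$, so that $\zeta(2)=2+\gamma^2$. The second then gives $\beta\le(1-\gamma^2)/2$. Thus $\beta\le\beta_*$.
\end{proof}

\end{document}
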